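# An Atom Laser with a Self-Locking cw Output Coupler

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show theoretically that a passive output coupler can remove the collisional broadening of an unpumped atom laser. A ramped rf field transfers atoms from the condensate to a small leaky trap, and the interactions lock the beam energy to this trap. For the two-mode master equation, with collisions in both modes, we derive the beam coherence with a rigorous error bound. At one detuning the linewidth is $\gamma/4\bar n$, where $\gamma$ and $\bar n$ are the decay rate and population of the small trap. Neither interaction strength appears. This linewidth lies below the known quantum limit of unpumped atom lasers and below the Wiseman–Thomsen optimum for feedback. Slow magnetic field drifts and atom number uncertainty are rejected as well.

PACS numbers: 03.75.Pp, 03.75.Lm, 42.50.Lc

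Optical lasers owe much of their usefulness to their narrow line. The first step towards a comparable source of matter waves was the pulsed release of atoms from a Bose-Einstein condensate [1]. Bloch, Hänsch, and Esslinger then obtained a continuous beam, lasting up to 100 ms, by applying a weak rf field in a very stable magnetic trap [2]. Later work measured the temporal coherence of such beams [3], increased their flux [4], and achieved continuous condensation [5]. In these output couplers the beam inherits the chemical potential of the condensate. Fluctuations of the magnetic field or of the atom number therefore broaden the line.

This Letter describes a continuous output coupler in which the beam energy is fixed by the coupler itself. It needs no pump, no measurement, and no squeezed initial state, and it can extract any fixed fraction $f<1$ of the condensate. Our results are theoretical. They are proved for the model specified below, without linearizing or truncating its master equation.

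The mechanism is a passive servo. The atoms leave through a resonance that lies slightly above their chemical potential. An excess of atoms, or a rise in the bias field, moves the chemical potential towards the resonance. The flux then grows until the shift is undone. A linear ramp of the rf frequency thus imposes a constant flux at a constant energy. The optical ancestor of this idea is the detuned loading of semiconductor lasers [6]. Kerr media with frequency-dependent loss have also been proposed for number squeezing [7], and the flux of a guided atom laser can be shaped by ramping the trap depth [8]. We add a cancellation of the collisional noise of the resonance itself, and a proof that holds over the full coherence time.

The limits to be overcome are the following. We set $\hbar=1$ and write $\chi=d\mu/dN$, where $\mu$ is the chemical potential of the $N$ atoms. A frequency chirp compensates the mean decrease of $\mu$ [9], and atoms in an $m_F=0$ state avoid the linear Zeeman shift [10]. Neither measure affects the linewidth of order $\chi\sqrt N$ that Johnsson and Hope identified as the quantum limit of an unpumped atom laser [11]. For a pumped laser, Wiseman and Thomsen showed that a nondemolition measurement with optimal feedback reduces the linewidth to about $\chi$ [12].

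Even an initial number state does not help if the outcoupling rate is independent of energy. The atoms then leave at independent times $t_i$, and collisions multiply the beam wave function by $\exp[-i\chi\sum_{i<j}\min(t_i,t_j)]$. Suppose that a fraction $f$ leaves at constant flux during a time $T$. Tracing over all atoms but one gives, for any chirp and $0\le\chi(t-t')\le\pi$,

$$
|g^{(1)}(t,t')|=|\langle e^{-i\chi L}\rangle|^{N-1}\le\exp\Big[-\frac{2}{\pi^2}(N-1)f(1-f)\frac{t'}{T}\chi^2(t-t')^2\Big].\tag{1}
$$

Here $L$ is the time that another atom spends in the trap between $t'$ and $t$. It equals $0$ with probability $ft'/T$, and $t-t'$ with probability at least $1-f$. The bound follows from $|\langle e^{-i\chi L}\rangle|^2=\langle\cos\chi(L-L')\rangle$ for independent copies $L,L'$, together with $1-\cos x\ge2x^2/\pi^2$. Coherence is thus lost after a time of order $1/\chi\sqrt N$.

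Our coupler connects the condensate mode $a$ to a filter mode $c$, such as an optically confined $m_F=0$ state, which leaks into the beam at the rate $\gamma$. In a frame rotating at the intended beam frequency,

$$
\begin{aligned}
H&=\tfrac12\chi n_a^2+[\Delta(t)+b(t)]n_a+\tfrac12\chi' n_c^2+\delta\, n_c+g(t)(a^\dagger c+c^\dagger a),\\
\dot\rho&=-i[H,\rho]+\gamma\big(c\rho c^\dagger-\tfrac12\{n_c,\rho\}\big).
\end{aligned}\tag{2}
$$

The rf frequency and amplitude set $\Delta$ and $g$, and $b(t)$ is an unknown Zeeman shift. The beam operator is $\sqrt\gamma\,c$ plus vacuum noise [13].

For a desired flux $J$, the nominal populations of the filter and the condensate are $\bar n=J/\gamma$ and $A(t)=A_0-Jt$. We define $\theta(t)=\bar n/A(t)$ and the interaction parameters $u=\chi\bar n/\gamma>0$ and $v=\chi'\bar n/\gamma\ge0$. With a detuning parameter $d>0$ and $\lambda=(d^2+\frac14)^{1/2}$, the controls are

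$$
\Delta=-\chi A(t)+\gamma d\,\theta(t),\qquad g=\gamma\lambda\sqrt{\theta(t)},\qquad\delta=\gamma(d-v).\tag{3}
$$

We use the coherent states of $M$ atoms [14],

$$
|M,\zeta\rangle=\frac{(a^\dagger+\zeta c^\dagger)^M}{\sqrt{M!\,S^M}}|0\rangle,\qquad S=1+|\zeta|^2 .
$$

A short rf pulse preloads the filter and prepares $|N,\sqrt{\theta(0)}\,z_0\rangle$, with $z_0=-(d+i/2)/\lambda$. The pulse and the controls do not depend on the actual atom number $N$.

We measure the error in the atom number by $y_0=(N-A_0-\bar n)/\bar n$. To measure the field noise, we split it in any way into a slow and a fast part, $b=b_1+b_2$, and put

$$
\eta=\frac{\sup|b_1|+\sup|b_2|}{\gamma}+\int_0^T\Big(\frac{\dot b_1^2}{\gamma^3}+\frac{b_2^2}{\gamma}\Big)dt .
$$

The coherence of the beam is $G(t,t')=\langle c^\dagger(t')c(t)\rangle/\bar n$.

Our main result is the following. *Fix $u$, $v$, $d$, $f<1$, and $\tau>0$. There are positive constants $r,c_0,C$ and a real constant $\Omega$, depending only on these numbers, such that if*

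$$
JT\le fA_0,\qquad\theta(T)\le r,\qquad A_0\le\tau\bar n^2,\qquad|y_0|\le r,\qquad\eta\le r,\tag{4}
$$

*then for all $0\le t'\le t\le T$*

$$
\Big|G(t,t')-e^{-(D/2+i\Omega\gamma/\bar n)(t-t')}\Big|\le C\Big(\bar n^{-1/2}+|y_0|e^{-c_0\gamma t'}+\eta\Big),\tag{5}
$$

*where*

$$
D=\frac{\gamma}{\bar n}\Big[\frac14+\Big(v+\frac d2-\frac1{8d}\Big)^2\Big].\tag{6}
$$

The line is thus a Lorentzian of full width $D$. Since $\tau$ is arbitrary, Eq. (5) covers any fixed number of coherence times. The interaction in the condensate has dropped out of $D$, and the interaction in the filter is canceled by the choice

$$
d=\sqrt{v^2+\tfrac14}-v,\qquad\text{for which}\qquad D=\frac{\gamma}{4\bar n}=\frac{\chi}{4u}.\tag{7}
$$

What remains is the phase diffusion caused by linear damping alone [15]. An error in the atom number produces only a transient. A slow field drift costs a phase of order $b/\gamma$, instead of $bT$ for a conventional coupler.

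The linewidth (7) is smaller than $\chi\sqrt N$ by the factor $4u\sqrt N$. It also improves on feedback, even when the filter interacts as strongly as the condensate ($v=u$). For a pumped mode with the same $\gamma$, $\bar n$, and $\chi$, the optimum of Ref. [12] with ideal detection is $(\gamma/\bar n)(u+\frac38)$ for $u>\frac14$. Our linewidth is smaller by the factor $4u+\frac32$. This factor is arbitrarily large, although a larger $u$ requires a larger $\bar n$ and a smaller $r$.

Brightness is set by the number of atoms per mode. As the error in Eq. (5) tends to zero, the fraction of the beam in the Fourier-limited mode $T^{-1/2}e^{-i\Omega\gamma t/\bar n}$ tends to

$$
\frac{8}{(DT)^2}\Big(\frac{DT}2-1+e^{-DT/2}\Big)\ \ge\ 1-\frac{DT}{6}.\tag{8}
$$

The highest brightness estimate in Ref. [2] assumes this Fourier limit. With the present coupler it holds for $T\ll1/D$, and not merely for $T\ll1/\chi\sqrt N$.

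To set the scale, take the condensate of Ref. [2], with $N=7\times10^5$ and $\mu\approx2\pi\times3.2$ kHz. Then $\chi=2\mu/5N\approx0.011\ \mathrm{s^{-1}}$ and $\chi\sqrt N\approx10\ \mathrm{s^{-1}}$. Extracting half of it in 1 s with $u=v=1$ requires $\gamma\approx63\ \mathrm{s^{-1}}$ and $\bar n\approx5.5\times10^3$, and gives $D\approx3\times10^{-3}\ \mathrm{s^{-1}}$. These are leading-order values, since we have not evaluated $r$ and $C$.

We now prove Eq. (5) in four steps. We rewrite Eq. (2) exactly in phase space, control the mean-field motion, bound the fluctuations about it, and construct an operator that carries the phase. We set $\gamma=1$ and $\epsilon=\bar n^{-1/2}$. All constants depend only on the fixed parameters, and $r$ is taken sufficiently small. The conditions (4) imply

$$
\epsilon^2\le r\tau,\qquad\epsilon^2T\le\tau,\qquad\theta(T)\,T\le\frac f{1-f},\qquad N\le C\epsilon^{-4}.\tag{9}
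$$

The first step uses a number-conserving phase-space representation [14,16]. For $q=0,1$ we assign to a function $h_M(\zeta)$ the operator

$$
X_q[h]=\sum_M\frac{w_M}{\pi}\int\frac{d^2\zeta}{S^2}\,h_M(\zeta)\,|M-q,\zeta\rangle\langle M,\zeta|,
$$

with $w_M=\sqrt{(M+1)(M+1-q)}$. Completeness of the coherent states means $X_0[1]=1$. Hence $Q=(M+1)\langle M,\zeta|\rho|M,\zeta\rangle/\pi S^2$ is a probability distribution on $(M,\zeta)$. We have

$$
\langle X_0[h]\rangle=\langle h\rangle_Q,\qquad\langle X_q[h]^\dagger X_q[h]\rangle\le\langle|h|^2\rangle_Q .\tag{10}
$$

The second relation is the Cauchy–Schwarz inequality combined with completeness for $M-q$ atoms.

The unnormalized vectors $|M)=S^{M/2}|M,\zeta\rangle$ are holomorphic in $\zeta$ and obey

$$
\begin{gathered}
c|M)=\sqrt M\,\zeta\,|M-1),\qquad c^\dagger|M-1)=M^{-1/2}\partial_\zeta|M),\\
(a^\dagger c+c^\dagger a)|M)=[M\zeta+(1-\zeta^2)\partial_\zeta]\,|M).
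\end{gathered}
$$

Write $\zeta=\sqrt\theta\,z$ with $z=z_0e^{s+i\alpha}$, and let $m=M+2-q/2$ and $\nu=m|\zeta|^2/S-1$. We integrate by parts against the weight $S^{-m}$. Multiplying $X_q[h]$ by $n_c$ from the left or right then replaces $h$ by $[\nu-\frac12(\partial_s\mp i\partial_\alpha)]h$. In particular $n_c=X_0[\nu]$, and similarly $c=X_1[\sqrt{M+1}\,\zeta/\sqrt S]$. The adjoint of the generator (2) acts exactly as

$$
\begin{aligned}
(\mathcal L^\dagger h)_M={}&\big[\Delta+b+\chi(M-\tfrac q2-\nu+\tfrac12\partial_s)\big](\partial_\alpha-iq)h_M\\
&-\big[\delta+\chi'(\nu-\tfrac12\partial_s)\big]\partial_\alpha h_M\\
&-ig\big[(1-\zeta^2)\partial_\zeta-(1-\bar\zeta^2)\partial_{\bar\zeta}+q\,\mathrm{Re}\,\zeta\big]h_M\\
&+w_M^{-1}\big[S\partial_\zeta\partial_{\bar\zeta}+(m-1)(\nu-\partial_s)\big]h_{M-1}-(\nu-\tfrac12\partial_s)h_M .
\end{aligned}\tag{11}
$$

We introduce $y=\epsilon^2[M-A(t)]-1$ and $\xi=(s,\alpha,y)$, together with

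$$
p=e^{2s}\,\frac{1+\theta(1+y)}{1+\theta e^{2s}},\qquad E=u(1+y-p)+\theta d+b .
$$

Near $\xi=0$ we have $\nu=p/\epsilon^2-1+O(\theta)$ and $(m-1)/w_M=1+O(\epsilon^4\theta^2)$. Lowering $M$ by one shifts $y$ by $-\epsilon^2$. The time derivative at fixed $(M,\zeta)$ is $\partial_t+\partial_y-\frac12\theta\partial_s$, because $\dot\theta=\theta^2$. Let $\mathcal A_q$ be the sum of this derivative and $\mathcal L^\dagger$. For $h(\xi,t)$ supported near $\xi=0$, with three bounded derivatives in $\xi$, Taylor's theorem gives

$$
\mathcal A_qh=\big(\partial_t+F\cdot\nabla+iq\omega+\epsilon^2\mathcal D_q\big)h+O(\epsilon^2\theta+\epsilon^4).\tag{12}
$$

The drift $F=(F_s,F_\alpha,F_y)$ and the frequency $\omega$ are

$$
\begin{gathered}
F_s+iF_\alpha=-\tfrac12(1+\theta)-i[d+v(p-1)-E]-i\lambda(z^{-1}-\theta z),\\
F_y=1-p,\qquad\omega=-E-\lambda\theta\,\mathrm{Re}\,z,
\end{gathered}\tag{13}
$$

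and the quantum correction is

$$
\mathcal D_q=\frac u2(\partial_s+2-q)(\partial_\alpha-iq)+\frac v2(\partial_s+2)\partial_\alpha+\partial_y+\frac p2\partial_y^2+\partial_s\partial_y+\frac{\partial_s^2+\partial_\alpha^2}{4p}.\tag{14}
$$

For $q=0$ we can stop the expansion one order earlier. The difference $\mathcal A_0h-(\partial_t+F\cdot\nabla)h$ is then bounded by $C\epsilon^2$ times the largest first or second derivative of $h$ within a distance $\epsilon^2$. We will need only such pointwise bounds and $Q\ge0$, so it does not matter that $\mathcal D_q$ is not a positive diffusion operator.

The second step concerns the mean-field trajectory, defined by $\dot{\bar\xi}=F(\bar\xi)$ and $\bar\xi(0)=(0,0,y_0)$. For $b=0$, both $F$ and $\omega$ vanish at $\xi=0$ for every $\theta$. This is the purpose of the controls (3). At $\theta=0$ the derivatives at this point are

$$
B=\nabla F=\begin{pmatrix}-\frac12&d&0\\-d-2u-2v&-\frac12&u\\-2&0&0\end{pmatrix},\qquad\nabla\omega=(2u,0,-u).
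$$

The characteristic polynomial of $B$ is

$$
\Lambda^3+\Lambda^2+\big[\tfrac14+d^2+2d(u+v)\big]\Lambda+2du .
$$

The bracket exceeds $2du>0$, so the Routh–Hurwitz criterion shows that $B$ is stable for all interaction strengths. Let $P>0$ solve $PB+B^TP=-1$. Since $F=B\xi+O(|\xi|^2+\theta|\xi|+|b|)$, the Lyapunov function $\bar\xi^TP\bar\xi$ gives

$$
|\bar\xi(t)|\le C\eta_t,\qquad\eta_t=|y_0|e^{-c_0t}+\eta .\tag{15}
$$

At $\theta=0$, $F$ depends on $y$ and $b$ only through $uy+b$. The shifted variable $\xi'=\bar\xi+(0,0,b_1/u)$ therefore obeys

$$
\dot\xi'=B\xi'+O\big(|\xi'|^2+\theta|\bar\xi|+|b_2|+|\dot b_1|\big).
$$

It follows that

$$
\frac{d}{dt}\,\xi'^TP\xi'\le-\tfrac12|\xi'|^2+C\big(\theta^2|\bar\xi|^2+b_2^2+\dot b_1^2\big).
$$

Integration with Eqs. (9) and (15) yields $\int_{t'}^T|\xi'|^2dt\le C\eta_{t'}$.

The vector

$$
l_*=\Big(\frac1{2d},\,1,\,-\kappa\Big),\qquad\kappa=v+\frac{\lambda^2}{2d},
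$$

solves $B^Tl_*+\nabla\omega=0$. Because its second entry is 1, the energy $E$ cancels exactly in $\omega+l_*\cdot F$, and the field noise cancels with it. Along the trajectory this sum is therefore $O(|\xi'|^2+\theta|\bar\xi|)$. The integral of $l_*\cdot F$ is a boundary term, and we obtain the locking estimate

$$
\Big|\int_{t'}^t\omega(\bar\xi)\,dt''\Big|\le C\eta_{t'} .\tag{16}
$$

The third step bounds the fluctuations $x=\xi-\bar\xi(t)$. Let $W=x^TPx$. Choose a small constant $W_0$ such that $(\partial_t+F\cdot\nabla)W\le-c_1W$ for $W\le2W_0$, with $c_1>0$. For an integer $j\ge1$, let $\Phi_j$ be a smooth nondecreasing function of $W$ that equals $W^j$ for $W\le W_0$ and is constant for $W\ge2W_0$. We extend it by this constant to all other $(M,\zeta)$, and note that $\mathcal A_0$ annihilates constants. Let $I$ be the indicator function of the complement of $\{W\le W_0\}$.

Where $I=0$, the quantum correction to $\mathcal A_0\Phi_j$ is at most $C\epsilon^2(|x|+\epsilon^2)^{2j-2}$. By Young's inequality this is at most $\frac12c_1W^j+C\epsilon^{2j}$. Where $I=1$, the drift term is nonpositive and the correction is $O(\epsilon^2)$. Thus, everywhere,

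$$
\mathcal A_0\Phi_j\le-\tfrac12c_1(1-I)\Phi_j+C\epsilon^{2j}+C\epsilon^2I .\tag{17}
$$

In the initial state, the variable $\vartheta=|\zeta-\zeta_0|^2/[S(1+|\zeta_0|^2)]$, with $\zeta_0=\sqrt{\theta(0)}\,z_0$, has the density $(N+1)(1-\vartheta)^N$ on $[0,1]$. Moreover,

$$
\Phi_j\le C\min(1,|z-z_0|^2)^j\le C[\vartheta/\theta(0)]^j .
$$

Since $\langle\vartheta^j\rangle_Q\le j!/N^j$ and $N\theta(0)\ge\bar n$, we start with $\langle\Phi_j\rangle_Q\le C\epsilon^{2j}$.

We use Eq. (17) twice. First, $I\le C\Phi_j$, Gronwall's inequality, and $\epsilon^2T\le\tau$ give $\langle I\rangle_Q\le C\epsilon^{2j-2}$ for every $j$. Second, inserting this bound with $j+1$ in place of $j$ gives

$$
\frac{d}{dt}\langle\Phi_j\rangle_Q\le-\tfrac12c_1\langle\Phi_j\rangle_Q+C\epsilon^{2j}.
$$

Hence, throughout the run and for each fixed $j$,

$$
\langle(1-I)|x|^{2j}\rangle_Q+\langle I\rangle_Q\le C\epsilon^{2j}.\tag{18}
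$$

The fourth step adapts the asymptotic phase used in the theory of oscillator noise [17]. Let

$$
h_t=\psi(x)\exp\big[i\,l(t)\cdot x+\tfrac i2x^TR(t)x\big],
$$

where the smooth cutoff $\psi$ equals 1 near $x=0$ and vanishes for $W\ge W_0$. The real vector $l$ and the real symmetric matrix $R$ solve

$$
\begin{gathered}
\dot l+B_t^Tl+\nabla\omega=0,\\
\dot R+B_t^TR+RB_t+\sum_il_i\nabla\nabla F_i+\nabla\nabla\omega=0 .
\end{gathered}\tag{19}
$$

Here $B_t=\nabla F$, and all derivatives are taken at $\bar\xi(t)$. They do not contain $b$ explicitly. For $\bar\xi=0$ and $\theta=0$ these equations have a unique stationary solution $(l_*,R_*)$, because $B$ is stable. We impose this value at $t=T$ and solve backwards, which is the stable direction. Equation (15) then gives

$$
|l-l_*|+|R-R_*|\le C[\eta_t+\theta(T)] .
$$

Equations (19) remove the terms linear and quadratic in $x$, so that

$$
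(\partial_t+F\cdot\nabla+i\omega)h_t=i\omega(\bar\xi)h_t+O(|x|^3).
$$

This also holds where the cutoff varies, since $|x|$ is bounded below there.

It remains to evaluate $\mathcal D_1h_t$ at $x=0$, with $p=1$, $l=l_*$, and $R=R_*$. The terms containing $R_*$ and the first derivatives are imaginary. The term proportional to $u$ has no real part, because $l_{*\alpha}=1$. We write the result as $-D/2\epsilon^2-i\Omega$, which defines $\Omega$, and read off from Eq. (14)

$$
\frac D{\epsilon^2}=\frac v{2d}+\kappa^2-\frac\kappa d+\frac1{8d^2}+\frac12=\frac14+\Big(\kappa-\frac1{4d}\Big)^2 .
$$

The last equality uses $\kappa/2d=v/2d+\frac14+1/16d^2$. Since $\kappa-1/4d=v+d/2-1/8d$, this is Eq. (6). Collecting the errors with Eq. (18), we have

$$
\begin{gathered}
\mathcal A_1h_t=\big[i\omega(\bar\xi)-\tfrac12D-i\epsilon^2\Omega\big]h_t+e_t,\\
\langle|e_t|^2\rangle_Q^{1/2}\le C\epsilon^2\big[\epsilon+\eta_t+\theta(T)\big].
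\end{gathered}\tag{20}
$$

Now let $Y(t)=\epsilon\langle c^\dagger(t')\,X_1[h_t](t)\rangle$. By the quantum regression theorem, $\dot Y$ is obtained by replacing $h_t$ with $\mathcal A_1h_t$. Equations (15) and (18) give

$$
G(t',t')=\epsilon^2\langle\nu\rangle_Q=1+O(\epsilon+\eta_{t'}).
$$

The Cauchy–Schwarz inequality and Eq. (10) therefore bound the contribution of $e_t$ to $\dot Y$ by $C\langle|e_t|^2\rangle_Q^{1/2}$. By Eq. (9), its integral from $t'$ to $t$ is $O(\epsilon+\eta_{t'})$. Together with Eq. (16), this shows that

$$
Y(t)=e^{-(D/2+i\epsilon^2\Omega)(t-t')}\,Y(t')+O(\epsilon+\eta_{t'}).
$$

Finally, the function representing $\epsilon c$ differs from $z_0h_t$ by $O(|x|+\eta_t+\epsilon^2)$ where $I=0$. Elsewhere the difference is at most $C/\epsilon$, and that region has probability $O(\epsilon^4)$. Equations (10) and (18) thus give $G(t,t')=z_0Y(t)+O(\epsilon+\eta_{t'})$. At $t=t'$ this fixes $z_0Y(t')=1+O(\epsilon+\eta_{t'})$, and Eq. (5) follows.

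A real condensate has an uncertain atom number, with mean $\bar N$ and standard deviation $\sigma$. If $\sigma\ll\bar n$, the result applies directly. For a Poisson distribution this covers $DT\ll1$. For longer runs, or larger $\sigma$, the same coupler can first trim the atom number. We show this for $b=0$, in the limit $\bar N\to\infty$ at fixed $u,v,d,f$, and $DT$, where $\bar n\propto\sqrt{\bar N}$. We assume only that $\sigma\ll\bar N/\ln\bar N$.

Choose a preliminary run with the same $u,v,d$ and a filter population $\bar n_1$ such that

$$
\max\big(\sigma,\sqrt{\bar N}\big)\ll\bar n_1\ll\bar N/\ln\bar N .
$$

Its decay rate is $\gamma_1=\chi\bar n_1/u$, and we let it last for $(\ln\bar n_1)/c_0\gamma_1$. The conditions (4) hold with a probability tending to one, and only a vanishing fraction of the atoms is used. The operator $n_a$ is represented by $M-\nu$. Equations (10), (15), and (18) therefore give $\langle(n_a-A)^2\rangle\le C\bar n_1$ at the end of this run.

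We then switch off $g$ and let the filter empty. The condensate is left with a number spread of order $\sqrt{\bar n_1}\ll\bar n$ about a known value. In the main run $y_0$ thus tends to zero in probability, and the remaining events carry a vanishing fraction of the atoms. Equation (8) consequently holds for a Poissonian or much noisier condensate, with no atom ever counted.

The scope of these results is that of Eq. (2). We have assumed one mode per trap, constant interaction strengths, and no losses other than the beam. The rate $\gamma$ must lie below the excitation frequencies of both traps. Collisions between the two modes are omitted, which requires a small spatial overlap. This is compatible with the weak coupling needed, $g\approx3\ \mathrm{s^{-1}}$ in the example above. Field fluctuations must be small on the scale $\gamma$, so magnetic shielding remains necessary. Pumped lasers with engineered nonlinear gain and loss can go below $\gamma/4\bar n$ [18], and we do not claim to improve on those schemes.

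Collisions have so far been regarded as the ultimate source of broadening in an unpumped atom laser. In the coupler described here they provide the restoring force that stabilizes the beam. A natural next step is to combine it with a continuously replenished condensate [5], where the loading rate would take the place of the rf ramp. The resulting narrow beams would be well suited to interferometers with unequal arms and to precise matter-wave spectroscopy.
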